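\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\calM}{\mathcal M}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\let\ge=\geqslant
\let\le=\leqslant

\begin{document}

\title[Components of the Space of Higher Spin Klein Surfaces]
{Connected Components of the Space of\\ Higher Spin Klein Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $m$-spin bundle on a Klein surface is an $m$-th root of the cotangent bundle with a real structure.
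Natanzon and Pratoussevitch attached a topological type to such a bundle.
Their main theorem states that, in positive geometric genus,
the bundles of a given type form a connected space, a quotient of $\R^{3g-3}$ by a discrete group.
We determine the connected components by a short direct argument with Dehn twists,
which applies to all Klein surfaces of genus $g\ge2$.
The argument also corrects the theorem.
If $m$ is divisible by~$4$, then certain types on separating surfaces with two or four ovals
have two components, distinguished by a further Arf invariant.
For all other types the theorem holds as stated.
\end{abstract}

\maketitle

\section{Introduction}

Let $m>1$ be an integer and let $P$ be a compact Riemann surface of genus $g\ge2$.
An {\it $m$-spin bundle\/} on~$P$ is a holomorphic line bundle~$L$ with $L^{\otimes m}\cong T^*P$.
For $m=2$ these are the theta characteristics,
whose parity is a deformation invariant by the work of Atiyah~\cite{A} and Mumford~\cite{Mu}.
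Johnson~\cite{Jo} identified this parity with the Arf invariant of a quadratic form on $H_1(P,\Z/2\Z)$.
For any divisor~$m$ of $2g-2$, the space of pairs $(P,L)$ has one component if $m$ is odd
and two components if $m$ is even, see~\cite{Ja,NP09}.

\medskip
A {\it Klein surface}, or real algebraic curve, is a pair $(P,\tau)$
in which $\tau$ is an anti-holomorphic involution of~$P$.
The fixed points of~$\tau$ form $k\ge0$ disjoint circles, the {\it ovals}.
We put $\ve=1$ if the ovals separate~$P$ and $\ve=0$ if they do not.
The triple $(g,k,\ve)$ is the {\it topological type\/} of $(P,\tau)$,
and the Klein surfaces of one type form a connected moduli space $\calM_{g,k,\ve}$, see~\cite{N90,N04}.
An {\it $m$-spin bundle on\/} $(P,\tau)$ consists of an $m$-spin bundle~$L$ on~$P$
and an anti-holomorphic, fibrewise antilinear involution~$\be$ of~$L$ that covers~$\tau$.

\medskip
The components of the space of these bundles were found for $m=2$ by Natanzon~\cite{N99,N04}.
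Natanzon and Pratoussevitch~\cite{NP17} treated arbitrary~$m$ for surfaces of positive geometric genus,
which means $k\le g-2+\ve$.
They defined the topological type~$t$ of a bundle.
Their main theorem \cite[Theorem~4.3]{NP17} says that the space~$S(t)$ of bundles of type~$t$
is connected and is a quotient of $\R^{3g-3}$ by a discrete group.
Their argument, the only one we know of, puts higher Arf functions into normal form.
It relies on the theory of lifts of real Fuchsian groups~\cite{NP16},
on the classification of higher Arf functions on surfaces with holes~\cite{NP09},
and on the results for $m=2$.

\medskip
We give a proof that needs none of these and puts no condition on the geometric genus.
It also shows that the theorem as printed is false for a short list of types.
We prove it for all other types and determine the components for the types on the list.

\medskip
The results are as follows.
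For odd~$m$, bundles exist if and only if $g\equiv1\pmod m$, and there is a single type.

\medskip
For even~$m$, let $k_0$ and $k_1$ count the ovals over which the real line bundle fixed by~$\be$
is trivial and non-trivial respectively.
Bundles with given $k_0$ and $k_1$ exist if and only if
\begin{equation}
\label{eq-exist}
  k_1\cdot m/2\equiv1-g\pmod m.
\end{equation}
If $\ve=0$, the type consists of $g$, $k_0$, $k_1$ and the Arf invariant $\de\in\{0,1\}$, which takes both values.
If $\ve=1$, the bundle divides the ovals into two {\it similarity classes}, one of which may be empty.
This splits each $k_j$ as $k_j^0+k_j^1$, and all splittings occur.
The type consists of $g$, the numbers $k_j^i$ and an Arf invariant~$\tilde\de$ of one half of~$P$,
see section~\ref{sec-inv}.
We call a type {\it exceptional\/} if $\ve=1$, $m\equiv0\pmod4$ and
\begin{enumerate}[$\bullet$]
\item either $k=2$ and the two ovals are not similar,
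\item or $k=4$ and $k^0_0=k^0_1=k^1_0=k^1_1=1$.
\end{enumerate}
We show that {\it $S(t)$ is connected if $t$ is not exceptional and has exactly two components if $t$ is exceptional,
and that every component is a quotient of $\R^{3g-3}$ by a discrete group\/} (Theorem~\ref{thm-main}).
Exceptional types of positive geometric genus exist whenever $4\mid m$ and $m\mid 2g-2$.
We also compute the degree of each component over $\calM_{g,k,\ve}$ (Theorem~\ref{thm-degree}).

\medskip
Instead of looking for normal forms, we study the difference of two bundles.
The homology of a half of~$P$ acts on the bundles by translations.
Dehn twists realise all even translations,
and for even~$m$ one more twist realises any translation on which Johnson's quadratic form vanishes
(Lemma~\ref{lem-key}).
This leaves at most two components for each type,
and it remains to see whether some symmetry identifies them.

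\medskip
Several ingredients are borrowed.
The description of $m$-spin bundles by monodromy is due to Sipe~\cite{S}.
Halves, bridges, similarity and the types come from \cite{N99,N04,NP16,NP17},
as does the idea that a real spin bundle compares the orientations of ovals.
Computing orbits of spin structures by Dehn twists, and by pushing a hole along a curve,
is standard, see \cite{GG,RW,H}.
The last step of Lemma~\ref{lem-key} is the argument that Kawazumi \cite[Theorem~1.2]{K},
following Johnson, uses for $m=2$.
The invariant for the exceptional types is a version of the generalised Arf invariant
of Randal-Williams \cite[section~2.4]{RW},
which in general depends on a trivialisation and an ordering of the boundary.

\medskip
In section~\ref{sec-real} we describe the bundles on a fixed Klein surface by coordinates.
In section~\ref{sec-types} we define the invariants and classify the bundles up to diffeomorphism.
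Section~\ref{sec-moduli} contains the theorems on moduli spaces
and an independent check of the smallest exceptional case.

\section{Real Spin Structures on Klein Surfaces}
\label{sec-real}

Let $U$ be the space of non-zero tangent vectors of~$P$, let $U_S$ be its part over $S\subset P$,
and let $f\in H_1(U)$ be the class of a positive loop in a fibre.
Diffeomorphisms of~$P$ act on~$U$ by their differentials.
The velocity vectors of an oriented smooth simple closed curve~$c$ form a loop~$\vec c$ in~$U$.
We write $\langle\cdot,\cdot\rangle$ for the intersection number on~$P$
and apply it to chains in~$U$ by projecting them.

\begin{mydef}
An {\it $m$-spin structure\/} is a homomorphism $\si:H_1(U)\to\Z/m\Z$ with $\si(f)=1$.
We abbreviate $\si(\vec c\,)$ to $\si(c)$.
For $y\in H_1(P,\Z/m\Z)$ we denote the structure $\si+\langle y,\cdot\rangle$ by $\si+y$.
\end{mydef}

We use four standard facts about closed oriented surfaces. None of them involves~$\tau$.
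\begin{enumerate}
\item[(S1)]
For an $m$-spin bundle~$L$, the map $v\mapsto v^m$ makes the non-zero vectors of~$L^*$
into a cyclic covering of~$U$.
Its monodromy gives a bijection from isomorphism classes of $m$-spin bundles
to $m$-spin structures \cite{S,Ja}.
\item[(S2)]
If $s_1,\dots,s_p$ are the boundary curves of a compact connected subsurface~$S$, with the boundary orientation,
then $\vec s_1+\cdots+\vec s_p=\chi(S)f$ in $H_1(U_S)$.
This is the Poincar\'e--Hopf theorem.
\item[(S3)]
The Dehn twist~$T_a$ changes a cycle~$z$ in~$U$, or a path~$z$ with ends away from the twisting annulus,
by the homology class $\langle a,z\rangle\,\vec a$, see \cite{HJ,RW}.
\item[(S4)]
For even~$m$ there is a function $q=q_\si:H_1(P,\Z/2\Z)\to\Z/2\Z$ such that
$q(x+y)=q(x)+q(y)+\langle x,y\rangle$ and $q(c)=\si(c)+1$ for simple closed curves~$c$, see~\cite{Jo}.
The number $\Arf(q)=\sum q(a_i)q(b_i)$ is the same for all symplectic bases $a_i,b_i$,
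and expanding this sum gives $\Arf(q+\langle y,\cdot\rangle)=\Arf(q)+q(y)$.
\end{enumerate}
The function $c\mapsto\si(c)$ is the $m$-Arf function of \cite{NP09,NP16,NP17},
up to a sign convention that affects none of the invariants.

\medskip
We call $\si$ {\it real\/} if its bundle admits an involution~$\be$ as in the introduction.
Two such involutions differ by a constant of modulus one and are therefore conjugate by a scalar.
Hence $m$-spin bundles on $(P,\tau)$ correspond bijectively to real $m$-spin structures.
A {\it half-loop\/} is a path in~$U$ from a vector~$u$ to~$\tau u$.

\begin{prop}
\label{prop-real}
Let $\la$ be any half-loop.
An $m$-spin structure~$\si$ is real if and only if $\si\circ\tau=-\si$ and $\si(\la+\tau\la)=0$.
\end{prop}

\begin{proof}
We can rescale $\be$ so that its $m$-th power is the map induced by~$\tau$.
It then gives a lift of~$\tau$ to the covering in~(S1).
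Conversely, every such lift is anti-holomorphic and fibrewise antilinear.
So $\si$ is real if and only if $\tau$ lifts to an involution.
A lift exists if and only if $\tau$ preserves $\ker\si$.
Since $\tau f=-f$, this means $\si\circ\tau=-\si$.
The lifts are antilinear and differ by roots of unity, so they all have the same square.
Lift $\la$ to a path~$\tilde\la$ starting at some~$v$,
and take the lift~$\be$ of~$\tau$ that maps $v$ to the end of~$\tilde\la$.
Then $\tilde\la+\be\tilde\la$ is a lift of $\la+\tau\la$ from $v$ to~$\be^2v$.
Thus $\be^2=1$ if and only if $\si(\la+\tau\la)=0$.
\end{proof}

A {\it twist\/} is a $\tau$-invariant simple closed curve without fixed points.
To an oriented oval or twist~$c$ we attach a half-loop~$r$:
a constant path on~$\vec c$ if $c$ is an oval, and one half of~$\vec c$ if $c$ is a twist.
We have $\tau\vec c=\vec c$ in both cases and $\vec c=r+\tau r$ in the second.
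Hence a real structure satisfies
\begin{equation}
\label{eq-values}
  2\si(c)=0\ \text{ for ovals},\qquad \si(c)=0\ \text{ for twists}.
\end{equation}
For even~$m$, the value on an oval is $0$ or $m/2$
according as the real line bundle fixed by~$\be$ is trivial over it or not.

\medskip
By the classification of surfaces applied to $P/\langle\tau\rangle$, we can write $P=F\cup\tau F$,
where the {\it half\/}~$F$ is a connected subsurface and $F\cap\tau F=\partial F$.
Let $\tilde g$ be the genus of~$F$ and let $c_1,\dots,c_n$ be its boundary curves, with the boundary orientation.
If $\ve=1$, these are the $n=k$ ovals.
If $\ve=0$, the quotient is a sphere with $k$ holes and $g+1-k\ge1$ M\"obius bands.
Cutting along their cores gives a half with $\tilde g=0$, bounded by the ovals and $g+1-k$ twists.
In both cases $2\tilde g+n=g+1$.
In particular, $\tilde g\ge1$ or $n\ge3$.

\medskip
Choose {\it handle curves\/} in~$F$, that is, $\tilde g$ disjoint pairs $a_i,b_i$
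of simple closed curves such that $a_i$ crosses $b_i$ once.
Choose a vector~$u$ over the interior of~$F$ and paths~$\ell_j$ in~$U_F$ from~$u$ to~$\vec c_j$
whose projections miss the handle curves.
Let $r_j$ be the half-loop of~$c_j$ that starts at the end of~$\ell_j$, and let
$$\la_j=\ell_j+r_j-\tau\ell_j.$$
This is a half-loop from $u$ to~$\tau u$ that passes from $F$ to~$\tau F$ across~$c_j$.
The {\it coordinates\/} of~$\si$ are
$$\al_i=\si(a_i),\qquad\be_i=\si(b_i),\qquad\ga_j=\si(c_j)$$
and the vector $\theta\in(\Z/m\Z)^n$ given, up to adding the same constant to all entries, by
$$\theta_i-\theta_j=\si(\la_i-\la_j).$$

\begin{prop}
\label{prop-coord}
A real $m$-spin structure is determined by its coordinates.
The only restrictions on the coordinates are \eqref{eq-values} and $\ga_1+\cdots+\ga_n=1-g$.
In particular, each admissible $(\ga_1,\dots,\ga_n)$ belongs to exactly $m^{2\tilde g+n-1}=m^g$ real structures.
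\end{prop}

\begin{proof}
Since $U_F\simeq F\times S^1$, the group $H_1(U_F)$ has generators $f,\vec a_i,\vec b_i,\vec c_j$
and the single relation $\sum\vec c_j=(1-g)f$ from~(S2).
By the Mayer--Vietoris sequence, a homomorphism on $H_1(U)$ amounts to
homomorphisms on $H_1(U_F)$ and $H_1(U_{\tau F})$ that agree on $f$ and all~$\vec c_j$,
together with arbitrary values on the cycles $\la_j-\la_n$ for $j<n$.
For a real structure, the rule $\si\circ\tau=-\si$ determines the second homomorphism from the first.
This proves uniqueness and the necessity of the restrictions.

Conversely, given admissible coordinates, define the second homomorphism by this rule.
It agrees with the first on~$f$, and on~$\vec c_j$ because $2\ga_j=0$.
By~\eqref{eq-values}, the resulting structure vanishes on all cycles $\la_j+\tau\la_j=r_j+\tau r_j$.
Hence $\si\circ\tau=-\si$ also holds on $\la_j-\la_n$, and $\si$ is real by Proposition~\ref{prop-real}.
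\end{proof}

\begin{mydef}
Let $H=H_1(F,\Z/m\Z)$.
The {\it translate\/} of a real structure~$\si$ by $x\in H$ is $\si^x=\si+(x+\tau x)$.
\end{mydef}

The classes $x+\tau x$ and $c_j$ are $\tau$-invariant and have zero intersection with each boundary curve of~$F$.
So $\si^x$ and $\si+c_j$ are real by Proposition~\ref{prop-real}.
Adding~$c_j$ changes only $\theta_j$, by~$\pm1$.
Translation by $a_i$, $b_i$ or $c_j$ changes only $\be_i$, $\al_i$ or $\theta_j$,
by $\pm1$, $\pm1$ or $\pm2$ respectively.
We record the consequence.

\begin{prop}
\label{prop-translates}
Two real structures are translates of each other if and only if they have the same $\ga_1,\dots,\ga_n$
and, for even~$m$, the same differences $\theta_i-\theta_j$ modulo~$2$.
\end{prop}

\section{Topological Types of Real Spin Structures}
\label{sec-types}

Let $\Diff(P,\tau)$ be the group of orientation-preserving diffeomorphisms of~$P$ that commute with~$\tau$.
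Real structures $\si$ and $\si'$ are {\it equivalent}, written $\si\sim\si'$,
if $\si'=\si\circ\varphi$ for some $\varphi\in\Diff(P,\tau)$.
Every diffeomorphism of $P/\langle\tau\rangle$, taken to be a product near the boundary, lifts to this group.

\subsection{Topological Invariants}
\label{sec-inv}

In this subsection $\si$ is real, and $m$ is even unless stated otherwise.

\begin{mydef}
Let $c$ and $c'$ be oriented ovals or twists with half-loops $r$ and~$r'$.
Let $\ell$ be a path in~$U$ from the start of~$r$ to the start of~$r'$.
We call $c$ and $c'$ {\it similar\/} if $\si(\ell+r'-\tau\ell-r)$ is even.
\end{mydef}

\begin{prop}
\label{prop-similar}
Similarity is a well-defined equivalence relation with two classes,
and reversing a curve changes its class.
The curves $c_i$ and $c_j$ are similar if and only if $\theta_i\equiv\theta_j\pmod2$.
\end{prop}

\begin{proof}
Changing $\ell$ by a cycle~$z$ changes the value by $\si(z-\tau z)=2\si(z)$.
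Moving the start of~$r$ along~$\vec c$ is a homotopy,
and taking the other half of a twist makes no difference by~\eqref{eq-values}.
So the parity is well defined.
The parities for $(c,c')$ and $(c',c'')$ add up to the parity for $(c,c'')$,
so we have an equivalence relation with at most two classes.
If $c'$ is $c$ reversed, let $r'$ consist of the vectors opposite to those of~$r$
and let $\ell$ be a positive half-turn in a fibre.
Then $\tau\ell$ is a negative half-turn, so the cycle is homologous to~$f$ and has value~$1$.
Finally, for $c_i$ and $c_j$ the path $\ell=\ell_j-\ell_i$ gives the cycle $\la_j-\la_i$.
\end{proof}

Let $\ve=1$.
Unless stated otherwise, the ovals are oriented as the boundary of~$F$.
Replacing $F$ by~$\tau F$ reverses all of them and so does not affect their division into classes.
A {\it bridge\/} is a smooth closed curve $d=l\cup(\tau l)^{-1}$,
where $l$ is a simple arc in~$F$ from an oval~$c_i$ to another oval~$c_j$.
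The left normal vectors of~$l$ form a path~$\ell$ from a negative tangent vector of~$c_i$
to a positive tangent vector of~$c_j$, and $\ell-\tau\ell$ is homotopic to~$\vec d$.
Hence $c_i$ and $c_j$ are similar if and only if $\si(d)$ is odd.
This is the definition used in~\cite{NP17}.

\medskip
Put $\de=\Arf(q_\si)$.
Suppose that all $\ga_j$ are odd, which means that $\ve=1$, $m\equiv2\pmod4$ and $k_0=0$.
Then $q_\si(c_j)=0$, so $q_\si$ induces a form on the homology of~$F$ with its holes filled in.
Let $\tilde\de=\sum(\al_i+1)(\be_i+1)\bmod2$ be the Arf invariant of this form.
The half~$\tau F$ gives the same value, because $q_\si\circ\tau=q_\si$.
If some $\ga_j$ is even, put $\tilde\de=0$.
(For $\tilde g=1$, our values $\tilde\de=0,1$ are labelled $1,2$ in~\cite{NP17}.)
Since $q_\si(x+\tau x)=0$ for $x\in H$, fact~(S4) gives
\begin{gather}
  \de(\si^x)=\de(\si),\qquad\de(\si+c_j)=\de(\si)+\ga_j+1,\label{eq-delta}\\
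  \tilde\de(\si^x)=\tilde\de(\si)+q_\si(x)\quad\text{if all $\ga_j$ are odd}.\label{eq-tdelta}
\end{gather}

\begin{mydef}
Let $k_j$ be the number of ovals with value $j\cdot m/2$.
For $\ve=1$, let $k_j^0$ and $k_j^1$ count such ovals in the two similarity classes.
The {\it topological type\/} of~$\si$ is
\begin{enumerate}[$\bullet$]
\item $t=(g,\de,k_0,k_1)$ if $m$ is even and $\ve=0$;
\item $t=(g,\tilde\de,k_0^0,k_1^0,k_0^1,k_1^1)$, up to exchange of the two classes, if $m$ is even and $\ve=1$;
\item $t=(g,k)$ if $m$ is odd.
\end{enumerate}
\end{mydef}

The type does not depend on any choices, so equivalent structures have the same type.

\begin{prop}
\label{prop-exist}
A tuple~$t$ of this form, with $k$ ovals in total,
occurs on a Klein surface of type $(g,k,\ve)$ if and only if the following holds.
\begin{enumerate}[1)]
\item For even $m$ and $\ve=0$: condition \eqref{eq-exist}.
\item For even $m$ and $\ve=1$: condition \eqref{eq-exist},
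and $\tilde\de=0$ unless $m\equiv2\pmod4$, $k_0=0$ and $\tilde g\ge1$.
\item For odd $m$: $g\equiv1\pmod m$.
\end{enumerate}
\end{prop}

\begin{proof}
The congruences restate the restrictions in Proposition~\ref{prop-coord},
and the coordinates $\al_i,\be_i,\theta$ are free.
For $\ve=0$, adding a twist~$c_j$ changes~$\de$ by~\eqref{eq-delta}.
\end{proof}

Now let $\si$ be of exceptional type.
Pair each oval with an oval of the other similarity class, with the same value if $k=4$.
There is only one way to do this.
Join the ovals of each pair by a bridge, keeping the bridges disjoint,
and choose handle curves that miss the bridges.
On each bridge~$d$ the value $\si(d)$ is even.
As $4\mid m$, we can define
$$\eta(\si)=\sum_{i=1}^{\tilde g}(\al_i+1)(\be_i+1)+\sum_d\Bigl(\frac{\si(d)}2+1\Bigr)\in\Z/2\Z.$$

\begin{prop}
\label{prop-eta}
The number $\eta(\si)$ depends only on the equivalence class of~$\si$, and $\eta(\si^{c_1})=\eta(\si)+1$.
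\end{prop}

\begin{proof}
We show that $\eta$ is an Arf invariant.
Reverse the ovals of one class, so that all ovals become similar,
and let $C\subset U_F$ be the set of their positive tangent vectors.
For a $1$-chain~$z$ in~$U_F$ with boundary in~$C$, the chain $z-\tau z$ is a cycle,
and its value is even by similarity.
Thus
$$\hat\si(z)=\tfrac12\,\si(z-\tau z)\bmod2$$
is a homomorphism on $H_1(U_F,C)$.
On cycles it agrees with $\si$ modulo~$2$.

Glue the paired ovals of~$F$ by diffeomorphisms that respect the new orientations.
These reverse the boundary orientations, so we get a closed oriented surface~$\hat F$.
By the Mayer--Vietoris sequence, the first homology of its space of non-zero tangent vectors
arises from $H_1(U_F)$ as follows.
For each pair we identify the loops in the two components of~$C$,
and we add one free generator, a path between two vectors of~$C$ that are glued together.
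Since $\hat\si$ vanishes on chains in~$C$ and $\hat\si(f)=1$, it defines a $2$-spin structure on~$\hat F$.
Let $\hat q$ be its quadratic form.

Slide the ends of each arc $l=d\cap F$ along the ovals until $l$ closes up smoothly in~$\hat F$.
This does not change~$\si(d)$.
One of the two normal fields of~$l$ is a path~$z$ with both ends in~$C$, and $z-\tau z$ is homotopic to~$\vec d$.
Hence $\hat q(l)=\si(d)/2+1$.
For a glued oval~$c$ we have $\hat q(c)=\si(c)+1=1$.
The pairs $(a_i,b_i)$ and $(c,l)$ form a symplectic basis for~$\hat F$, so $\eta=\Arf(\hat q)$.
Therefore $\eta$ does not depend on the bridges and handle curves.
It does not depend on the half either, since applying $\tau$ to all curves only changes the signs of their values.
So $\eta$ is invariant under $\Diff(P,\tau)$.

Translation by~$c_1$ changes $\si(d)$ by~$\pm2$ for the one bridge that meets~$c_1$,
and changes no other term of~$\eta$.
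\end{proof}

\subsection{Translations and Topological Equivalence}

For a simple closed curve~$a$ in the interior of~$F$, the map $D_a=T_a\circ(\tau T_a\tau)$ lies in $\Diff(P,\tau)$.
By~(S3) and $\si\circ\tau=-\si$, every real structure satisfies
\begin{equation}
\label{eq-twist}
  \si\circ D_a=\si^{\si(a)\cdot a}.
\end{equation}

\begin{lem}
\label{lem-key}
Let $\si$ be a real $m$-spin structure and $x,y\in H$.
\begin{enumerate}[(i)]
\item We have $\si^{2x}\sim\si$.
\item If $m$ is even and $q_\si(x)=q_\si(y)$, then $\si^x\sim\si^y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The elements $x$ with $\si^x\sim\si$ for {\it all\/} real~$\si$ form a subgroup $G\subset H$.
We show that it contains all $2c_j$, $2a_i$ and $2b_i$.
Since $2\ga_i=0$ and $c_j+\tau c_j=2c_j$, translation by $\ga_ic_j$ is trivial.

If $\tilde g\ge1$, let $s$ and $c_j$ bound a torus with two holes.
Then $s=-c_j$ in~$H$ and $\si(s)=-2-\ga_j$ by~(S2).
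So \eqref{eq-twist} gives $2c_j\in G$.
If $\tilde g=0$, let $s$, $c_i$ and $c_j$ bound a pair of pants.
Then $s=-c_i-c_j$ and $\si(s)=-1-\ga_i-\ga_j$, so $c_i+c_j\in G$ for all $i\ne j$.
As $n\ge3$, we again get $2c_j=(c_i+c_j)+(c_j+c_p)-(c_i+c_p)\in G$.

Let $a$ be a handle curve, and let $a$, $a'$ and $c_1$ bound a pair of pants.
Then $a'=-a-c_1$ and $\si(a)+\si(a')=-1-\ga_1$.
As $a$ and $a'$ are disjoint, $D_{a'}^2D_a^{-2}$ translates $\si$ by
$$2\si(a')\,a'-2\si(a)\,a=2a-2\si(a')\,c_1.$$
Since $2c_1\in G$, we get $2a\in G$.

(ii) We have $q_{\si^x}(y-x)=q_\si(y-x)+\langle x,y\rangle=q_\si(x)+q_\si(y)=0$.
So we may assume that $x=0$ and $q_\si(y)=0$.
Modulo $2H$, the class~$y$ is represented by a simple closed curve~$a$ in~$F$:
represent it by disjoint curves and join them by bands.
Then $\si(a)$ is odd by~(S4), so $\si(a)\cdot a\equiv y$ modulo~$2H$.
By \eqref{eq-twist} and~(i), $\si\sim\si\circ D_a\sim\si^y$.
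\end{proof}

\begin{prop}
\label{prop-classes}
Let $t$ be a type that occurs on $(P,\tau)$.
If $t$ is not exceptional, the real structures of type~$t$ form one equivalence class.
If $t$ is exceptional, they form two classes of equal size, distinguished by~$\eta$.
\end{prop}

\begin{proof}
For odd~$m$ all $\ga_j$ vanish and $H=2H$,
so the claim follows from Proposition~\ref{prop-translates} and Lemma~\ref{lem-key}(i).
Let $m$ be even.

\medskip
We first show that {\it if $\si$ and $\si'$ have type~$t$, then $\si'$ is equivalent to a translate of~$\si$.}
If $\ve=1$, permute the ovals by an orientation-preserving diffeomorphism of~$F$
so that the values and the similarity classes for~$\si'$ become those for~$\si$.
Then apply Propositions~\ref{prop-translates} and~\ref{prop-similar}.

If $\ve=0$, let $c_n$ be a twist and glue it to itself by~$\tau$.
This turns $F$ into a non-orientable surface with boundary curves $c_1,\dots,c_{n-1}$.
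Its diffeomorphisms can permute the ovals arbitrarily.
They can also reverse any one of $c_1,\dots,c_{n-1}$, by sliding that hole along a one-sided loop.
We take them to commute with~$\tau$ on the boundary, so that they descend to $P/\langle\tau\rangle$.
By Proposition~\ref{prop-similar} we can therefore arrange
that $\ga'_j=\ga_j$ for all~$j$ and $\theta'_j\equiv\theta_j\pmod2$ for $j<n$.
Then $\si'$ has the form $\si^x$ or $\si^x+c_n$.
The second form is excluded by~\eqref{eq-delta}, since $\de(\si')=\de(\si)$ and $\ga_n=0$.

\medskip
By Lemma~\ref{lem-key}(ii), there are thus at most two classes of type~$t$.
For exceptional~$t$, Proposition~\ref{prop-eta} completes the proof.
If all $\ga_j$ are odd, then by~\eqref{eq-tdelta} only the translates with $q_\si(x)=0$ have type~$t$,
so there is one class.
In the remaining cases it suffices to find {\it one\/} structure~$\si$ of type~$t$ and one $x\in H$ with
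$$q_\si(x)=1\qquad\text{and}\qquad\si^x\sim\si.$$
If $m\equiv2\pmod4$, then some $\ga_j$ is zero.
We take $x=(m/2)\,c_j$, for which $q_\si(x)=q_\si(c_j)=1$ and $\si^x=\si$.

Let $m\equiv0\pmod4$.
Then all $\ga_j$ are even, so $q_\si(c_j)=1$ for all~$j$ and translations preserve the type.
Moreover $g$ is odd, because $\sum\ga_j=1-g$, and so $n$ is even.
Say that two boundary curves are {\it of the same kind\/} if they are both twists or both ovals with the same value.
\begin{enumerate}[1)]
\item
{\it Suppose that two boundary curves of the same kind are similar for some~$\si$ of type~$t$.}
Call them $c_1$ and~$c_2$, and let $s$ bound a pair of pants with them.
Then $\si(s)=-1-2\ga_1=-1$.
The half Dehn twist along~$s$ rotates this pair of pants and exchanges $c_1$ and~$c_2$.
It extends to $\varphi\in\Diff(P,\tau)$ with $\varphi^2=D_s$.
Choose coordinates in which $u$, the handle curves and $\ell_3,\dots,\ell_n$ lie outside the support of~$\varphi$,
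and $\ell_2=\varphi\ell_1$.
Then $\varphi\la_1=\la_2$, and $\varphi\la_2=D_s\la_1$ is homologous to $\la_1\pm(\vec s-\tau\vec s\,)$ by~(S3).
So $\varphi$ acts on the coordinates by
$$(\theta_1,\theta_2)\mapsto(\theta_2,\theta_1\pm2)$$
and fixes all the others.
After a translation we have $\theta_1=\theta_2$, and then $\si\circ\varphi=\si^{\pm c_2}$.

This case covers $\ve=0$.
Indeed, there are three kinds and $n=g+1\ge4$ curves, so we may assume that $c_1$ and $c_2$ are of the same kind.
They are similar either for~$\si$ or for $\si+c_2+c_3$,
and these two structures have the same type by~\eqref{eq-delta}.
\item
{\it Otherwise $\ve=1$ and all $k_j^i\le1$.}
As $k$ is even and $t$ is not exceptional, $k=2$ and the two ovals are similar.
View $F$ as the double of a disc with $\tilde g$ holes,
from which two small symmetric discs centred at nearby points of the outer circle have been removed.
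The reflection~$\rho$ of this double fixes the short arc~$l$ between the two ovals.
It preserves, up to orientation, the ovals and a system of handle curves disjoint from~$l$,
namely the inner circles and the doubles of arcs joining them to the outer circle.
Let $\varphi\in\Diff(P,\tau)$ be equal to $\tau\rho$ on~$F$.
It reverses the bridge $d=l\cup(\tau l)^{-1}$.
So it changes the sign of $\si(d)$, changes $\al_i$ and $\be_i$ at most by signs, and fixes the~$\ga_j$.
Here $\si(d)$ can replace $\theta_2-\theta_1$ as a coordinate, and it is odd.
After a translation we have $\al_i=\be_i=0$ and $\si(d)=1$, and then $\si\circ\varphi=\si^{\pm c_1}$.
\qedhere
\end{enumerate}
\end{proof}

\section{Moduli Spaces}
\label{sec-moduli}

Fix a smooth oriented model $(P,\tau)$ of type $(g,k,\ve)$ with $g\ge2$.
Its Teichm\"uller space~$T$ consists of the complex structures on~$P$
that induce the given orientation and make $\tau$ anti-holomorphic,
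modulo the identity component of $\Diff(P,\tau)$.
Let $\Mod_{g,k,\ve}=\pi_0\Diff(P,\tau)$.
We need the following classical theorem, see \cite{N90,N04}.

\begin{thm}
\label{thm-teich}
The space $T$ is diffeomorphic to $\R^{3g-3}$.
The group $\Mod_{g,k,\ve}$ acts on it properly discontinuously by diffeomorphisms,
with quotient $\calM_{g,k,\ve}$.
\end{thm}

By Proposition~\ref{prop-real}, the finite set~$R$ of real $m$-spin structures
does not depend on the complex structure.
The space of $m$-spin bundles on Klein surfaces of type $(g,k,\ve)$ is therefore
$$(T\times R)/\Mod_{g,k,\ve}.$$
It carries the quotient topology, with $R$ discrete, since monodromy is locally constant in families.
Let $S(t)$ be the part that corresponds to structures of type~$t$.

\begin{thm}
\label{thm-main}
Let $(g,k,\ve)$ be any topological type of Klein surfaces with $g\ge2$.
The space $S(t)$ is non-empty if and only if $t$ satisfies the conditions of Proposition~\ref{prop-exist}.
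In that case it is connected if $t$ is not exceptional,
and it has two components, distinguished by~$\eta$, if $t$ is exceptional.
Every component is diffeomorphic to the quotient of $\R^{3g-3}$ by a discrete group of diffeomorphisms,
which comes from a subgroup of finite index in $\Mod_{g,k,\ve}$.
\end{thm}

\begin{proof}
As $T$ is connected, the components of $(T\times R)/\Mod_{g,k,\ve}$ correspond to the equivalence classes in~$R$.
The component of~$\si$ is $T/\Mod_\si$, where $\Mod_\si$ is the stabiliser of~$\si$.
Now apply Propositions~\ref{prop-exist} and~\ref{prop-classes} and Theorem~\ref{thm-teich}.
\end{proof}

\begin{thm}
\label{thm-degree}
A non-empty space $S(t)$ is a branched covering of $\calM_{g,k,\ve}$ of the following degree~$N(t)$.
\begin{enumerate}[1)]
\item For even $m$ and $\ve=0$: $N(t)=\binom{k}{k_1}\cdot m^g/2$.
\item For even $m$ and $\ve=1$:
Let $M=k!/(k_0^0!\,k_1^0!\,k_0^1!\,k_1^1!)$, divided by~$2$ if $(k_0^0,k_1^0)=(k_0^1,k_1^1)$.
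Then
$$
  N(t)=
  \begin{cases}
    2^{-k}\bigl(1+(-1)^{\tilde\de}\,2^{-\tilde g}\bigr)\,m^gM&\text{if $m\equiv2\ (\mathrm{mod}\ 4)$ and $k_0=0$},\\
    2^{1-k}\,m^gM&\text{otherwise}.
  \end{cases}
$$
If $t$ is exceptional, each of the two components has degree $N(t)/2$.
\item For odd $m$: $N(t)=m^g$.
\end{enumerate}
\end{thm}

\begin{proof}
The degree of $T/\Mod_\si$ is the index of $\Mod_\si$, which is the size of the class of~$\si$.
So $N(t)$ is the number of real structures of type~$t$, and we count these by Proposition~\ref{prop-coord}.
Case~3 is immediate.
In case~1 there are $\binom k{k_1}$ choices of the~$\ga_j$, and adding a twist exchanges the two values of~$\de$.
In case~2 there are $M$ ways to choose the~$\ga_j$ and the unordered pair of similarity classes.
Each leaves $(m/2)^{k-1}$ choices of~$\theta$ and $m^{2\tilde g}$ choices of $\al_i,\be_i$,
hence $2^{1-k}m^g$ structures.
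If all $\ga_j$ are odd, then $(-1)^{\tilde\de}$ is a product of $\tilde g$ independent factors
$(-1)^{(\al_i+1)(\be_i+1)}$, each with mean~$1/2$.
So the two values of~$\tilde\de$ occur in the proportions $(1\pm2^{-\tilde g})/2$.
The claim about exceptional types is part of Proposition~\ref{prop-classes}.
\end{proof}

These numbers agree with \cite[Theorem~4.4]{NP17}, except that the halving of~$M$ is missing there.

\medskip\noindent
{\bf Example:}
Let $m=4$ and $(g,k,\ve)=(3,2,1)$, a case discussed at the end of \cite[section~4]{NP17}.
The half~$F$ is a torus with two holes, and the ovals have the values $0$ and~$2$.
There are two types, each with $N(t)=64$.
The type with similar ovals is connected.
The other type is exceptional and has two components of degree~$32$.
So there are three components, whereas \cite{NP17} finds two.

\medskip
The splitting can be checked without Proposition~\ref{prop-eta}.
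Fix $\ga_1=0$ and $\ga_2=2$, a bridge~$d$, and handle curves $a,b$ that miss it.
Let $\al,\be,\mu\in\Z/4\Z$ be the values on $a,b,d$.
The exceptional type is given by $\mu\in\{0,2\}$.
Let $a'$ bound a pair of pants with $a$ and~$c_1$ and cross each of $b$ and $d$ once.
Its value is $\al'=-1-\al$.
An equivalence between two of these structures must preserve each oval.
The mapping classes that do so are generated by $D_a$, $D_b$, $D_{a'}$ (see \cite[section~4.4]{FM})
and the map~$\varphi$ from case~2 in the proof of Proposition~\ref{prop-classes}.
These four maps send $(\al,\be,\mu)$ to
$$(\al,\be\pm\al,\mu),\quad(\al\pm\be,\be,\mu),\quad(\al,\be\pm\al',\mu+2\al'),\quad(\pm\al,\pm\be,-\mu).$$
For even~$\mu$, each of them preserves $\mu+2(\al+1)(\be+1)$ modulo~$4$.
Hence $(0,0,0)$ and $(0,0,2)$ have the same type and are not equivalent.

\medskip
The discrepancy arises in the proof of \cite[Proposition~3.6]{NP17}.
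There the bridges are normalised first and the handle curves are chosen afresh afterwards,
so they may cross the bridges.
Two generating sets obtained in this way need not be related by a homeomorphism,
which is what the proof of \cite[Proposition~3.9]{NP17} requires.

\end{document}
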